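\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ess}{\mathbf S}
\newcommand{\Witt}{\mathbb W}
\newcommand{\WO}{\mathbb W_{\Gamma/N}\Omega}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}

\title{Burnside--Witt forms and the fixed points of the Loday functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group, $X$ a connected free $G$-space and $A$ a connective commutative $\ess$-algebra. Brun, Carlsson and Dundas identified $\pi_0[\Lambda_XA]^G$ with a ring of Burnside--Witt vectors. We compute $\pi_1[\Lambda_XA]^G$ under the same hypotheses.

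When $X$ is a torus we compare all the homotopy groups with a de Rham--Burnside--Witt complex, as proposed by Carlsson, Douglas and Dundas. For every commutative ring the comparison map is bijective in degrees $q\le1$, and it is split injective in degree $q$ at every prime $p>q$. For tori of rank at least two we show that Hesselholt's theorem on regular $\Fp$-algebras remains true in degree $q$ if and only if $q\le2$.
\end{abstract}

\section{Introduction}

Many calculations of topological cyclic homology pass through the homotopy groups of the fixed point spectra $THH(A)^{C_r}$, and these can often be described algebraically. In degree zero they are Witt vectors \cite{HM1}. In positive degrees they receive a map from the de Rham--Witt complex \cite{HM2}. Hesselholt proved that this map is bijective in degree one for all $\Z_{(p)}$-algebras with $p$ odd \cite{H2}, and that for regular $\Fp$-algebras it is an isomorphism of pro-groups in every degree \cite{H1}.

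The covering homology of Brun, Carlsson and Dundas \cite{BCD} is assembled from the more general spectra $[\Lambda_XA]^G$. Here $\Lambda_XA$ is the Loday functor of a connective commutative $\ess$-algebra $A$, and the finite group $G$ acts freely on $X$. Their main computation says that for connected $X$
\[
 \pi_0[\Lambda_XA]^G\cong\Witt_G(\pi_0A),
\]
the Burnside--Witt ring of Dress and Siebeneicher \cite{DS}. In this paper we continue that computation into positive degrees.

Our first result needs no further hypothesis on $G$, $X$ or $A$. We construct (Theorem \ref{thm:pi1}) a natural isomorphism
\[
 \pi_1[\Lambda_XA]^G\cong D(A),
\]
where $D(A)$ is given by explicit generators and relations. It depends only on the surjection $\pi_1(X/G)\to G$, on the $\pi_0A$-module $\pi_1A$ with its element $\eta$, and on one power operation $\pi_0A\to\pi_1A$. The essential relations record how the addition formula for Teichm\"uller elements behaves under monodromy.

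The case of most interest for covering homology is the torus $X=\R^n/N$, where $N$ has finite index in $\Gamma=\Z^n$ and $G=\Gamma/N$. Here $\Lambda_XA$ is $n$-fold iterated topological Hochschild homology. Carlsson, Douglas and Dundas \cite{CDD} found the relations between restriction, Frobenius, Verschiebung and differentials on its fixed points at odd primes. In \cite[Section 1.2]{CDD} they proposed to study an initial object with this structure, a de Rham--Burnside--Witt complex. For a commutative ring $A$ we define such a complex integrally, with a comparison map
\[
 \lambda\colon\WO^q_A\longrightarrow\pi_q[\Lambda_{\R^n/N}A]^{\Gamma/N}.
\]
We prove (Theorem \ref{thm:compare} and Corollary \ref{cor:two}) that
\begin{enumerate}
\item $\lambda$ is bijective for $q\le1$ and every $A$;
\item for every $q$ and every $A$, after localization at any prime $p>q$, it is an isomorphism onto a natural direct summand, an eigenspace of an Adams operation;
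\item for $q=2$ its kernel and cokernel are controlled by the derived functors of $\WO^1$, and it is bijective if $A$ is smooth over $\Z$.
\end{enumerate}

One would most like to have the analogue of Hesselholt's theorem on regular $\Fp$-algebras, and we determine exactly how much of it is true. Let $n\ge2$, let $p$ be any prime, and let $N$ run through the subgroups of $p$-power index. Then (Theorem \ref{thm:regular})
\[
 \begin{array}{c}\lambda\text{ is a pro-isomorphism in degree }q\\
 \text{for all regular Noetherian }\Fp\text{-algebras}\end{array}
 \quad\Longleftrightarrow\quad q\le2.
\]
For the positive half we cut the poset of subgroups of $\Z^n$ into trees, whose branches are seen by maps from tori to circles. For the negative half we construct a nonzero class in $\pi_3\Lambda_{\R^n/\Z^n}\Fp$ that lifts along every restriction map. We do not determine the cokernel of $\lambda$ in degrees above two.

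Some related work should be mentioned. The degree zero theorem has been extended to norms with coefficients by Read \cite{Read}. Like \cite{BCD} and \cite{Read}, we argue by reduction to free objects. The role of $\eta$ in Witt complexes at the prime $2$ is due to Costeanu \cite{Cos} and Hesselholt \cite{H1,H3}. Our use of eigenspaces follows the Hodge decomposition of Hochschild homology \cite{Loday}. To our recollection an initial Burnside--Witt complex was also considered in doctoral work of V.~Krasontovitsch, which we have not been able to consult. Its existence is formal, and we claim no novelty for that. The underlying spectrum of iterated $THH$ and the chromatic height of its homotopy fixed points are studied by Veen \cite{Veen} and Zha \cite{Zha1,Zha2}. We do not use their results.

The paper is arranged as follows. Section 2 recalls the equivariant structure and sets up the reduction to free objects. Section 3 computes $\pi_1$. Section 4 introduces the de Rham--Burnside--Witt complex, Section 5 studies $\lambda$ for arbitrary rings, and Section 6 treats regular rings of characteristic $p$.

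\section{Guide to the argument}

The fixed points of $\Lambda_XA$ are filtered by isotropy. For a spherical monoid algebra the filtration splits, so an algebraic candidate for a homotopy group can be checked one filtration quotient at a time. We then pass to other algebras by simplicial resolutions. This section provides the three ingredients.

Notation: $G$ is a finite group and $X$ is a connected free $G$-CW complex with a chosen point. We put $\Gamma=\pi_1(X/G)$ and $N=\pi_1X$, so that $G=\Gamma/N$. Fibres of coverings are left $\Gamma$-sets. A \emph{subgroup} will mean a subgroup of $\Gamma$ containing $N$. For a subgroup $K$ we put $X_K=X/(K/N)$, we write $\widetilde K$ for its normalizer and $W_K=\widetilde K/K$, and we abbreviate $[\Lambda_XA]^{K/N}$ to $[\Lambda_XA]^K$. Rings are identified with their Eilenberg--Mac Lane spectra. The tensor of an $E_\infty$-monoid $M$ with a space $Y$ is written $Y\otimes M$, so that $\Lambda_Y\ess[M]\simeq\ess[Y\otimes M]$.

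A loop in an infinite loop space has a class in $\pi_1$, wherever it is based. The symmetry of a sum $c+c$ has class $\eta c$, and this gives the following rule.
\begin{quote}
$(*)$ If $\ell$ points in the component $c$ move along paths which permute them cyclically, then their sum traces a loop whose class is that of the concatenated path plus $(\ell-1)\eta c$.
\end{quote}

\subsection{The fundamental cofibration sequence}

We use the model of Brun, Dundas and Stolz \cite{BDS}, with $A$ cofibrant and all fixed points derived. Thus $\Lambda_XA$ is a connective commutative orthogonal $G$-ring spectrum. The geometric diagonal of \cite{BDS} identifies its geometric $K/N$-fixed points with the $W_K$-spectrum $\Lambda_{X_K}A$, naturally in $X$ and $A$. When $X$ is a torus and $G\subseteq X$, this identification is equivariant for the quotient torus. We obtain the restriction map
\[
 R\colon[\Lambda_XA]^K\to\Lambda_{X_K}A .
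\]
Inclusions of fixed points are denoted $F$, and additive transfers $V$.

Call a conjugation invariant set $\cC$ of subgroups \emph{convex} if it contains every subgroup lying between two of its members. Then $\cC=\cF\setminus\cF'$ for families $\cF'\subseteq\cF$ closed under passage to subgroups, and we put
\[
 Z_\cC(A)=[(E\cF_+/E\cF'_+)\wedge\Lambda_XA]^G .
\]
We write $Z(A)=[\Lambda_XA]^G$ when $\cC$ consists of all subgroups, $Z_{\le K}$ when it consists of those subconjugate to $K$, and $Z_{(K)}$ when it is the conjugacy class of $K$. An invariant subset $\cC'\subseteq\cC$ is \emph{closed} if it is closed under passage to larger members of $\cC$. Isotropy separation gives a cofibration sequence and an equivalence
\begin{equation}\label{eq:cof}
 Z_{\cC\setminus\cC'}(A)\to Z_\cC(A)\to Z_{\cC'}(A),\qquad
 Z_{(K)}(A)\simeq(\Lambda_{X_K}A)_{hW_K},
\end{equation}
as in \cite[Section 5.1]{BCD}. The transfer $([\Lambda_XA]^K)_{hW_K}\to Z(A)$ factors through $Z_{\le K}(A)$, and its projection to $Z_{(K)}(A)$ is $R_{hW_K}$.

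\subsection{The Teichm\"uller map}\label{sec:teich}

The spaces $\Omega^\infty\mathrm{Map}(S_+,\Lambda_XA)^G$, for finite $G$-sets $S$, form a product preserving functor on the $(2,1)$-category of bispans \cite{CHLL,LLP}. In other words, restrictions, multiplicative norms and transfers satisfy Tambara's relations, including the distributive law, coherently.

For $L\subseteq K$, the norm $\Omega^\infty[\Lambda_XA]^L\to\Omega^\infty[\Lambda_XA]^K$ covers, under $R$, the map induced by the projection $X_L\to X_K$. Indeed, the norm is an indexed smash power followed by the map induced by $(K/N)\times_{L/N}X\to X$, and the geometric diagonal is natural.

Give $\Omega^\infty A$ its multiplicative $E_\infty$-structure. Compose $X\otimes\Omega^\infty A\to\Omega^\infty\Lambda_XA$ with the norm from $N$ to $K$ and pass to $K/N$-orbits in $E_\infty$-monoids. The result is a multiplicative $W_K$-map
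\[
 \tau_K\colon X_K\otimes\Omega^\infty A\to\Omega^\infty[\Lambda_XA]^K
\]
such that $R\tau_K$ is the canonical map. On components it sends $a\in\pi_0A$ to the Teichm\"uller element $[a]$. The isomorphism of \cite[Section 6.2]{BCD} sends a Witt vector with coordinates $(a_K)$ to $\sum V_K^\Gamma[a_K]$, summed over conjugacy classes.

The next lemma is a form of the tom Dieck splitting.

\begin{lemma}\label{lem:split}
If $A=\ess[M]$ for an $E_\infty$-monoid $M$, then $Z_{\le K}(A)\to Z_{(K)}(A)$ has a section. Hence the sequences \eqref{eq:cof} are short exact on all homotopy groups.
\end{lemma}
\begin{proof}
The map $\tau_K$ induces a $W_K$-map $\ess[X_K\otimes M]\to[\Lambda_XA]^K$ whose composite with $R$ is an equivalence. Take homotopy orbits and apply the transfer. Induction on $\cC'$ now shows that $Z_\cC\to Z_{\cC'}$ is onto on homotopy groups.
\end{proof}

\subsection{Resolutions}

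\begin{lemma}\label{lem:ss}
Let $B_\bullet\to A$ be an augmented simplicial connective commutative $\ess$-algebra such that $|B_\bullet|\simeq A$ and $\pi_0B_\bullet$ is a resolution of $\pi_0A$. There is a natural spectral sequence
\[
 E^2_{s,t}=H_s(\pi_tZ(B_\bullet))\Longrightarrow\pi_{s+t}Z(A),
\]
with $E^2_{s,0}=0$ for $s>0$. In particular $\pi_1Z(A)=E^2_{0,1}$.
\end{lemma}
\begin{proof}
The Loday functor and homotopy orbits commute with realization, so every $Z_\cC$ does by \eqref{eq:cof}. Witt coordinates identify the simplicial set $\pi_0Z(B_\bullet)$ with a finite power of $\pi_0B_\bullet$, so it has no higher homotopy.
\end{proof}

\section{The first homotopy group}

Put $A_0=\pi_0A$. For $a\in A_0$ let $\theta(a)\in\pi_1A$ be the class of the symmetry of the product $a\cdot a$. It is killed by $2$.

\subsection{Labelled coverings}

A \emph{configuration} consists of a finite $G$-set $S$ and finitely many points of the covering $X\times_GS$ of $X/G$. The points are called particles, and each is labelled by a point of $\Omega^\infty A$. Equivalently, we have $G$-maps $X\leftarrow E\to S$, with $E$ a finite free $G$-set whose orbits are labelled.

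The labels and the map $E\to X$ give a point of $\Omega^\infty\mathrm{Map}(E_+,\Lambda_XA)^G$. Taking the norm along $E\to S$ and the transfer along $S\to *$ gives a point of $\Omega^\infty Z(A)$. This construction is coherently invariant under isomorphisms and takes disjoint unions to sums. For $S=\Gamma/K$ it is $\tau_K$ followed by the transfer. A loop of configurations therefore has a class in $\pi_1Z(A)$.

For $a,b\in A_0$ and $S=\Gamma/K$ we single out the following classes.
\begin{itemize}
\item $x_K(k;b,a)$, for $k\in K$: a particle labelled $a$ runs around $k$, while one labelled $b$ rests.
\item $y_K(\delta;a)$, for $\delta\in\widetilde K$: a particle labelled $a$ runs along the lift of $\delta$, and a deck transformation closes the loop.
\item $z_K(a;\xi)$, for $\xi\in\pi_1A$: the label of a resting particle runs around a loop of class $\xi$ based at $a$.
\item $h_K(a)=\eta\cdot V_K^\Gamma[a]$.
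\end{itemize}
We use the same expressions for formal symbols. They all come from $\pi_1Z_{\le K}(A)$. The loops which occur in the relations between them have the following form.

\begin{Def}
A \emph{circuit} consists of a finite $G$-set $S$ with an automorphism $\alpha$, a finite set $I$ with a permutation $\sigma$, and elements $s_i\in S$, $\gamma_i\in\Gamma$, $a_i\in A_0$ for $i\in I$, such that
\[
 \gamma_is_i=\alpha s_{\sigma i},\qquad a_{\sigma i}=a_i .
\]
\end{Def}

A circuit defines a loop of configurations. Represent the labels in each cycle of $\sigma$ by one point of $\Omega^\infty A$. Let particle $i$ start at the point $s_i$ of the fibre and travel along $\gamma_i$, and close the loop by $(\alpha,\sigma)$.

We now define the \emph{value} of a circuit, a sum of symbols with one contribution for each cycle of $\alpha$ on the set of orbits of $S$. Given such a cycle, of length $\ell$, choose a point $s$ in one of its orbits. Let $K$ be its stabilizer, and choose $\delta\in\widetilde K$ with $\alpha^\ell s=\delta s$. Consider only the particles lying on these $\ell$ orbits. Write $s_i=g_i\alpha^{e_i}s$ with $g_i\in\Gamma$ and $0\le e_i<\ell$. Then $e_i\equiv e_{\sigma i}+1$ modulo $\ell$, and the elements
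\[
 k_i=\begin{cases}g_{\sigma i}^{-1}\gamma_ig_i&\text{if }e_i>0,\\
 \delta^{-1}g_{\sigma i}^{-1}\gamma_ig_i&\text{if }e_i=0\end{cases}
\]
lie in $K$. Put $m=\prod_{e_j=0}a_j$ and $m_i=\prod_{j\ne i,\,e_j=e_i}a_j$. For each cycle of even length of $\sigma^\ell$ on $\{j:e_j=0\}$, with label $a$, form the product $m$ with two factors $a$ replaced by $\theta(a)$. Let $\xi\in\pi_1A$ be the sum of these products. The contribution is
\begin{equation}\label{eq:value}
 y_K(\delta;m)+\sum_ix_K(k_i;m_i,a_i)+z_K(m;\xi)+(\ell-1)h_K(m).
\end{equation}

\begin{lemma}\label{lem:value}
For all choices, the value of a circuit represents the class of its loop.
\end{lemma}
\begin{proof}
We may assume that there is one cycle of orbits. Use the points $\alpha^es$ to identify the covering with $\ell$ copies of $X_K$, and slide particle $i$ back along $g_i$ to the base point of its copy. By $(*)$ the class is $(\ell-1)h_K(m)$ plus the class of the concatenated loop in $(X_K\otimes\Omega^\infty A)_{hW_K}$.

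The concatenated loop is composed of the loops $k_i$ of the individual particles, the joint motion of all particles along $\delta$, and the permutation $\sigma^\ell$ of the particles at the base point. Particles which stay together may be merged by multiplying their labels. So the first two motions give the $x$ and $y$ terms. The permutation is a loop of the merged label $m$. Its class is $\xi$, because a cycle of length $r$ is a product of $r-1$ transpositions.
\end{proof}

\subsection{The distributive law}

Suppose that a circuit has a particle $0\in I$, fixed by $\sigma$, whose label is written as a sum $a_0=b_0+b_1$. Its \emph{expansion} is the following circuit. The $G$-set is
\[
 S'=\bigl\{(s,\phi): s\in S,\ \phi\colon\{g\in G:gs_0=s\}\to\{0,1\}\bigr\},
\]
with action and automorphism
\[
 g(s,\phi)=(gs,\phi(g^{-1}\,\cdot\,)),\qquad
 \alpha'(s,\phi)=(\alpha s,\phi(\,\cdot\,\gamma_0^{-1})).
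\]
There is one particle $(i,\phi)$ for each $i\in I$ and each point $(s_i,\phi)$ of $S'$. It starts at that point and travels along $\gamma_i$. Its label is $a_i$ if $i\ne0$, and $b_{\phi(1)}$ if $i=0$. The permutation takes $(i,\phi)$ to the unique $(\sigma i,\phi')$ with $\gamma_i(s_i,\phi)=\alpha'(s_{\sigma i},\phi')$. For $i=0$ this equation gives $\phi'(1)=\phi(1)$, so the labels are preserved.

We need one variant. Take the constant circuit on $\Gamma/K$ with a single particle, at the coset $K$, labelled $a+a$. Expand it, but use $\alpha'(s,\phi)=(s,1-\phi)$ and the corresponding permutation. We call the result the \emph{swap circuit} of $(K,a)$.

\begin{lemma}\label{lem:distr}
A circuit and its expansion have the same class. The swap circuit of $(K,a)$ has class $z_K(2a;\eta a)$. Moreover
\begin{equation}\label{eq:z}
 z_K(a;\xi)=\sum_{N\subseteq L\subseteq K}z_L\bigl(0;a^{[K:L]-1}\xi\bigr),
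\end{equation}
where the sum is over all subgroups $L$, not over conjugacy classes.
\end{lemma}
\begin{proof}
Let $E_0\subseteq E$ be an orbit labelled by a sum $b_0+b_1$. The distributive law replaces $S$ by the set $S'$ of pairs $(s,\phi)$, with $\phi$ a function from the fibre of $E_0$ over $s$ to $\{0,1\}$. It replaces $E$ by $E\times_SS'$, where $(e,\phi)$ is labelled $b_{\phi(e)}$ for $e\in E_0$. This is natural in the configuration and in the two-element set of summands, so it applies to loops.

In a circuit, $E_0=G$ maps to $S$ by $g\mapsto gs_0$. The loop is closed by the automorphism $g\mapsto g\gamma_0$ of $E_0$, which covers $\alpha$. This induces $\alpha'$ and proves the first claim. If instead we close a constant loop by interchanging two equal summands, we obtain the second.

For \eqref{eq:z}, write the moving label as $b_0+a$, where $b_0$ is a loop of class $\xi$ based at zero. The orbits of $S'$ are the $K$-orbits of functions $\phi\colon K/N\to\{0,1\}$. An orbit with stabilizer $L$ carries $[K:L]$ particles, of which $r=|\phi^{-1}(0)|/|L/N|$ are labelled $b_0$. Its merged label is $b_0^ra^{[K:L]-r}$. This loop has class zero unless $r=1$. Each orbit with $r=1$ contains exactly one $\phi$ with $\phi(1)=0$, and then $\phi^{-1}(0)$ is the stabilizer of $\phi$ in $K/N$. So these orbits correspond bijectively to the subgroups $L$ of $K$.
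\end{proof}

\subsection{The presentation}

\begin{Def}
Let $D(A)$ be the abelian group generated by the symbols $x_K(k;b,a)$, $y_K(\delta;a)$, $z_K(a;\xi)$ and $h_K(a)$, subject to the following relations.
\begin{enumerate}
\item[(D1)] Each symbol is invariant under simultaneous conjugation of $K$ and of $k$ or $\delta$ by $\Gamma$. The symbols $x$, $y$, $z$ are homomorphisms in $k$, $\delta$, $\xi$ respectively.
\item[(D2)] For $k\in K$, $\;y_K(k;a)=x_K(k;1,a)$ and $x_K(k;c,ab)=x_K(k;ca,b)+x_K(k;cb,a)$.
\item[(D3)] Each value of a circuit equals each value of an expansion of it.
\item[(D4)] Each value of the swap circuit of $(K,a)$ equals $z_K(2a;\eta a)$, and \eqref{eq:z} holds.
\end{enumerate}
\end{Def}

Relations (D1) and (D2) hold already in the first homology of $(X_K\otimes\Omega^\infty A)_{hW_K}$. The others hold in $\pi_1Z(A)$ by Lemmas \ref{lem:value} and \ref{lem:distr}. So there is a natural map $D(A)\to\pi_1Z(A)$. As an example, for $\Gamma=\Z$ and $N=2\Z$, relation (D3) contains
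\[
 y_\Z(1;a+b)=y_\Z(1;a)+y_\Z(1;b)+y_{2\Z}(1;ab),
\]
which is the familiar identity $d[a+b]=d[a]+d[b]+dV[ab]$.

\begin{lemma}\label{lem:stratum}
The group $\pi_1Z_{(K)}(A)$ is the direct sum of $\pi_1A$ and the pushout of
\[
 \widetilde K^{\ab}\otimes A_0\longleftarrow K^{\ab}\otimes A_0
 \xrightarrow{1\otimes d}(K^{\ab})_{W_K}\otimes\Omega^1_{A_0}.
\]
The classes $x_K(k;b,a)$, $y_K(\delta;a)$ and $z_K(a;\xi)$ project to $k\otimes b\,da$, $\delta\otimes a$ and $\xi$.
\end{lemma}
\begin{proof}
For connected $Y$ we have $\pi_1\Lambda_YA=\pi_1A\oplus(H_1Y\otimes\Omega^1_{A_0})$. For a circle this is the usual formula for $\pi_1THH(A)$. The general case follows by forming wedges and attaching cells, since the Loday functor takes pushouts to relative smash products.

The $W_K$-map $X_{K+}\wedge A\to\Lambda_{X_K}A$ is bijective on $\pi_0$, and on $\pi_1$ it is the sum of the identity of $\pi_1A$ and $1\otimes d$. For both spectra $C$ there is an exact sequence
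\[
 H_2(W_K;A_0)\to(\pi_1C)_{W_K}\to\pi_1(C_{hW_K})\to H_1(W_K;A_0)\to0 .
\]
The outer terms agree, so the square formed by the middle terms is a pushout. Finally $(X_{K+}\wedge A)_{hW_K}\simeq X_{\widetilde K+}\wedge A$, whose first homotopy group is $\pi_1A\oplus(\widetilde K^{\ab}\otimes A_0)$. The last assertion holds because $R\tau_K$ is the canonical map.
\end{proof}

\begin{theo}\label{thm:pi1}
Let $G$ be a finite group, $X$ a connected free $G$-space and $A$ a connective commutative $\ess$-algebra. Then $D(A)\to\pi_1[\Lambda_XA]^G$ is an isomorphism.
\end{theo}
\begin{proof}
Choose representatives $K_1,\dots,K_r$ of the conjugacy classes so that $|K_i/N|$ is nondecreasing. Let $D_i\subseteq D(A)$ be generated by the symbols of $K_1,\dots,K_i$, and put $K=K_i$.

The symbols $x_K$ and $y_K$ are values of circuits on $\Gamma/K$ with two particles and one particle respectively. In an expansion of such a circuit the constant functions $\phi$ form two copies of $\Gamma/K$, and all other orbits have smaller stabilizers. So (D3) says that in $D_i/D_{i-1}$ the symbols $x_K$ and $y_K$ are additive in each label. In the same way (D4) gives $z_K(a;\xi)\equiv z_K(0;\xi)$ and $h_K(a)\equiv z_K(0;\eta a)$. With (D1), (D2) and Lemma \ref{lem:stratum} we obtain a surjection
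\[
 \pi_1Z_{(K)}(A)\to D_i/D_{i-1},
\]
which sends $k\otimes b\,da$, $\delta\otimes a$ and $\xi$ to $x_K(k;b,a)$, $y_K(\delta;a)$ and $z_K(0;\xi)$.

Suppose that $A=\ess[M]$. By Lemma \ref{lem:split} the group $\pi_1Z(A)$ is filtered with quotients $\pi_1Z_{(K_i)}(A)$. The map from $D(A)$ preserves the filtrations, and on quotients it is left inverse to the surjection above. Hence it is an isomorphism.

In general let $B_\bullet\to A$ be the resolution given by the comonad $\ess[\Omega^\infty-]$. It acquires an extra degeneracy after applying $\Omega^\infty$. So Lemma \ref{lem:ss} applies, and $B_0\to A$ is onto on $\pi_0$ and $\pi_1$. By the case just treated, the composite
\[
 H_0(D(B_\bullet))\to D(A)\to\pi_1Z(A)
\]
is an isomorphism. The first map is onto, since every symbol lifts. Thus both maps are isomorphisms.
\end{proof}

\section{The de Rham--Burnside--Witt complex}

From now on $A$ is a commutative ring, $\Gamma=\Z^n$, and $X=T_N$, where $T_K=\R^n/K$. Thus $X_K=T_K$ and $W_K=\Gamma/K$. The torus $T_U$ acts on $[\Lambda_XA]^U$, and $T_\Gamma$ acts on each $Z_\cC(A)$.

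\subsection{Burnside--Witt complexes}

Relations (W2) and (W3) below are those of \cite[Theorem 1.1]{CDD}, indexed by subgroups instead of matrices, with a term added for the prime $2$.

\begin{Def}
A \emph{Burnside--Witt complex} of level $N$ over $A$ consists of graded commutative rings $E(U)$, for $N\subseteq U\subseteq\Gamma$, with the following structure.
\begin{itemize}
\item Ring maps $F^U_K\colon E(U)\to E(K)$ and additive maps $V^U_K\colon E(K)\to E(U)$, functorial for $K\subseteq U$, with $V(x\cdot Fy)=Vx\cdot y$ and
$F^U_KV^U_L=[U:K+L]\,V^K_{K\cap L}F^L_{K\cap L}$.
\item Ring maps $\Witt_{U/N}(A)\to E^0(U)$ commuting with $F$ and $V$.
\item Elements $\eta\in E^1(U)$ with $F\eta=\eta$ and $2\eta=0$.
\item Graded derivations $d_v$ of degree one on $E(U)$, additive in $v\in U$.
\end{itemize}
These are required to satisfy the following.
\begin{enumerate}
\item[(W1)] $d_v\eta=0$ and $d_vd_v=\eta d_v$. In particular the $d_v$ anticommute.
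\item[(W2)] If $v\in K$, then $d_v$ commutes with $F^U_K$ and $V^U_K$.
\item[(W3)] Let $v\in U$ and $[U:K+L]v=v'+v''$ with $v'\in K$, $v''\in L$. Then
\[
 F^U_Kd_vV^U_L=d_{v'}VF+VFd_{v''}+\epsilon\,\eta\,VF,
\]
where $VF=V^K_{K\cap L}F^L_{K\cap L}$, and $\epsilon$ is the parity of translation by $v$ on $U/(K+L)$.
\item[(W4)] $F^U_Kd_v[a]=[a]^{m-1}d_{mv}[a]$ with $m=[U:K]$, and $(d_v[a])^2=\eta[a]d_v[a]$.
\item[(W5)] Let $O$ run through the $U$-orbits of subsets of $U/N$. Let $K_O$ be the stabilizer and $O^c$ the orbit of complements. If $O=O^c$, let $u_O\in U$ translate the members of $O$ to their complements. Then
\[
 \sum_{\{O,O^c\},\ O\ne O^c}\eta V^U_{K_O}(1)+\sum_{O=O^c}d_{u_O}V^U_{K_O}(1)=0 .
\]
\end{enumerate}
\end{Def}

For $U/N=\Z/4$, relation (W5) amounts to $\eta=dV(1)+2dV^2(1)$, in agreement with the formula for $d\log[-1]$ in \cite{H3}.

\begin{prop}
The rings $\pi_*[\Lambda_XA]^U$ form a Burnside--Witt complex.
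\end{prop}
\begin{proof}
The maps $F$ and $V$ form the Green functor of a ring spectrum. The Weyl groups act trivially, as their actions extend to tori. We take $\eta$ to be the Hopf class.

The loop $v$ in $T_U$ defines a class $\sigma_v\in\pi_1\ess[T_U]$, additive in $v$, and $d_v$ is the action of $\sigma_v$. Since $\sigma_{(v,v)}=\sigma_{(v,0)}+\sigma_{(0,v)}$, it is a derivation. It is $\pi_*\ess$-linear, and $\sigma_v^2=\eta\sigma_v$ by the case of the circle \cite[Section 1.4]{H1}. This gives (W1). Relation (W2) holds since $F^U_K$ and $V^U_K$ are $T_K$-equivariant.

For (W3), the maps $t'\circ VF\circ t''$ with $t'\in T_K$ and $t''\in T_L$ form a family $\kappa$ parametrized by $t'+t''\in T_{K+L}$, because $VF$ is $T_{K\cap L}$-equivariant. Let $t\in T_U$. The pullback of $T_K\to T_U\leftarrow T_L$, with one leg translated by $t$, is a union of $T_N$-orbits $T_{K\cap L}$ indexed by the fibre of $T_{K+L}\to T_U$ over $t$. Since transfers commute with pullback, $F^U_K\circ t\circ V^U_L$ is the sum of $\kappa$ over this fibre, as a family in $t$. When $t$ runs around $v$, the fibre is permuted by translation by $v$, and the lifted paths add up to $[U:K+L]v=v'+v''$. Now apply $(*)$ in the space of maps $[\Lambda_XA]^L\to[\Lambda_XA]^K$.

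For the remaining relations apply Section 3, with $U$ or $K$ in place of $\Gamma$. The $z$ terms vanish, since $\pi_1A=0$. As $\tau_K$ is multiplicative and $T_K$-equivariant,
\[
 x_K(k;b,a)=V([b]d_k[a]),\qquad y_K(\delta;a)=d_\delta V[a].
\]
The swap circuit of $(U,1)$ gives (W5). A particle running around $v$ in $T_U$ pulls back to $m$ particles in $T_K$ whose paths add up to $mv$. So Lemma \ref{lem:value} gives the first half of (W4).

Both sides of the second half are additive in $v$, so we may take $v$ primitive. Then $U$ has index two in $U^+=U+\Z\frac v2$. The relations already proved apply to any lattices in $\R^n$ containing $N$. Hence $[a]d_v[a]=F^{U^+}_Ud_{v/2}[a]$, and
\[
 (d_v[a])^2+\eta[a]d_v[a]=F^{U^+}_Ud_vd_{v/2}[a]=2F^{U^+}_U(\eta d_{v/2}[a])=0.\qedhere
\]
\end{proof}

Burnside--Witt complexes are defined by operations and equations, so there is an initial one. This is the \emph{de Rham--Burnside--Witt complex}. We write $\WO^*_A$ for its value at $\Gamma$, and
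\[
 \lambda\colon\WO^*_A\to\pi_*Z(A)
\]
for the canonical map. If $N'\subseteq N$, a complex of level $N$ becomes one of level $N'$ on putting $E(U)=0$ for $U\not\supseteq N$. This gives restriction maps $R$ from level $N'$ to level $N$. They commute with $\lambda$, because the topological restriction maps preserve all the structure.

\subsection{The filtration by subgroups}

Let $E$ be the initial complex. Let $B(K)\subseteq E(K)$ be the subring generated by $\eta$ and the elements $d_{v_1}\cdots d_{v_r}[a]$ with $r\ge0$ and $v_i\in K$. For $K\subseteq U$ let $J_K(U)\subseteq E(U)$ be spanned by the elements
\[
 d_{w_1}\cdots d_{w_s}V^U_K(b),\qquad s\ge0,\ w_i\in U,\ b\in B(K).
\]
Both are stable under the derivations and under multiplication by $\eta$.

\begin{lemma}\label{lem:span}
We have $J_K(U)J_L(U)\subseteq J_{K\cap L}(U)$ and $E(U)=\sum_KJ_K(U)$.
\end{lemma}
\begin{proof}
We first show that $F^U_{U'}$ maps $B(U)$ to $B(U')$ and $J_K(U)$ to $J_{K\cap U'}(U')$. We may assume that $[U:U']$ is prime. Choose a basis $u_1,\dots,u_n$ of $U$ with $u_2,\dots,u_n\in U'$. By (W1), a word in the derivations is a $\Z[\eta]$-combination of words in the $d_{u_i}$ in which $d_{u_1}$ occurs at most once, and then at the right end. The other letters commute with $F$. So the claim for $B$ follows from (W4) and $F[a]=[a]^{[U:U']}$. The claim for $J_K$ then follows from (W3) and the formula for $FV$.

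Next, $B(K)J_L(K)\subseteq J_L(K)$. By the Leibniz rule and induction on $s$, this reduces to $b\cdot V(b')=V(Fb\cdot b')$. The same induction reduces the assertion on products to
\[
 V^U_K(b)\cdot y=V^U_K(b\cdot F^U_Ky),\qquad y\in J_L(U).
\]
Here $b\cdot Fy\in J_{K\cap L}(K)$, and $V$ preserves each $J_L$ by (W2).

Thus the groups $\sum_KJ_K(U)$ are closed under all operations. They contain the image of the Witt vectors, which are sums of elements $V[a]$. They therefore form a subcomplex of the initial complex, and so equal it.
\end{proof}

Let $\Omega_K(A)$ be the universal graded commutative $A$-algebra with derivations $d_v$ of degree one, additive in $v\in K$, such that $d_vd_v=0$ and $(d_va)^2=0$ for $a\in A$. It is a module over $H_*T_K$, the exterior algebra on $K$. Put
\[
 Q_K(A)=H_*T_\Gamma\otimes_{H_*T_K}\Omega_K(A).
\]
The natural map $\Omega_K(A)\to\pi_*\Lambda_{T_K}A$ and the action of $T_\Gamma$ give a map
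\[
 \varepsilon_K\colon Q_K(A)\to\pi_*Z_{(K)}(A).
\]
Order the subgroups $K_1,\dots,K_r$ as in the proof of Theorem \ref{thm:pi1}, and put $J_i=\sum_{j\le i}J_{K_j}(\Gamma)$.

\begin{lemma}\label{lem:graded}
For $K=K_i$ there is a surjection $Q_K(A)\to J_i/J_{i-1}$ given by
\[
 w_1\cdots w_s\otimes b\mapsto d_{w_1}\cdots d_{w_s}V_K^\Gamma(b).
\]
The image of this element under $\lambda$ lifts to a class in $\pi_*Z_{\le K}(A)$ which projects to $\varepsilon_K(w_1\cdots w_s\otimes b)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:span}, $I=\sum_{L\subsetneq K}J_L(K)$ is a differential ideal of $E(K)$, and $E(K)=B(K)+I$. Modulo $I$ the map $a\mapsto[a]$ is a ring homomorphism. Also $\eta\in I$ by (W5): the empty and the full subset contribute $\eta$, and all other subsets have smaller stabilizers. So $\Omega_K(A)$ surjects onto $E(K)/I$. Since $V^\Gamma_KI\subseteq J_{i-1}$, relations (W1) and (W2) show that the stated map is well defined and onto. The last claim follows from the factorization of the transfer described after \eqref{eq:cof}, which is $T_\Gamma$-equivariant.
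\end{proof}

\section{The comparison map}

Given an odd prime $p$, choose an integer $k$ which is prime to $|G|$ and generates $\Fp^\times$. Multiplication by $k$ on $T_N$ restricts to an automorphism of every subgroup of $G$. It therefore induces an \emph{Adams operation} $\psi$ on each $[\Lambda_XA]^U$ and each $Z_\cC(A)$. This operation is multiplicative, commutes with $V$, fixes $[a]$, and satisfies $\psi d_v=kd_v\psi$. By Lemma \ref{lem:span} it acts $p$-locally as $k^q$ on the image of $\lambda$ in degree $q$.

We say that a $\Z_{(p)}[\psi]$-module has \emph{weights in $[1,q]$} if $\prod_{j=1}^q(\psi-k^j)$ acts nilpotently on it. For $q<p$ the numbers $k,\dots,k^q$ are distinct modulo $p$. Such a module is then naturally the sum of its generalized eigenspaces, and we call the one belonging to $k^j$ its part of \emph{weight $j$}.

\subsection{Polynomial rings}

Let $P=\Z[M]$, with $M$ a free commutative monoid, and put $Y_K=(T_K\otimes M)_{h\Gamma/K}$. Since $\Lambda_{T_K}P\simeq\Lambda_{T_K}\Z\wedge(T_K\otimes M)_+$, the unit and the augmentation of $\Lambda_{T_K}\Z$ give maps
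\begin{equation}\label{eq:lin}
 \ess[Y_K]\simeq Z_{(K)}(\ess[M])\longrightarrow Z_{(K)}(P)\longrightarrow\Z\wedge Y_{K+}.
\end{equation}

We use two results of B\"okstedt. First, the positive homotopy groups of $THH(\Z)$ are $\Z/i$ in degree $2i-1$ and zero in even degrees. Second, the trace $K_3(\Z)\to\pi_3THH(\Z)=\Z/2$ is onto \cite{Rognes}. We also use that the trace factors through $R\colon THH(\Z)^{C_m}\to THH(\Z)$ for every $m$ \cite{BHM}.

It follows that the fibre of $\Lambda_{T_K}\Z\to\Z$ has no homotopy below degree $3$, and $p$-locally none below degree $2p-1$. Its third homotopy group is generated by the images of $\pi_3THH(\Z)$ under the circles of any basis of $K$. Indeed, this is clear for a wedge of circles, and it persists when cells of higher dimension are attached. So the second map in \eqref{eq:lin} is bijective on $\pi_t$ for $t\le2$, and $p$-locally for $t\le2p-2$.

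\begin{lemma}\label{lem:edge}
The map $\varepsilon_K$ for $P$ is bijective in degrees at most two. If $p$ is odd and $1\le q<p$, then $\pi_qZ_{(K)}(P)_{(p)}$ has weights in $[1,q]$, and $\varepsilon_K$ identifies $Q^q_K(P)_{(p)}$ with the part of weight $q$.
\end{lemma}
\begin{proof}
Choose a basis of $K$, and for $S\subseteq\{1,\dots,n\}$ let $d_S$ be the corresponding product of derivations. The simplicial ring $\Z[T_K\otimes M]$ is the symmetric algebra on one copy of the simplicial abelian group $\Z[T_K]$ for each generator $x$ of $M$. Now $\Z[T_K]\simeq\bigoplus_S\Z[|S|]$, and for $r\ge1$ the derived symmetric algebra on $\Z[r]$ has homotopy ring $H_*K(\Z,r)$ by the Dold--Thom theorem.

Hence, in degrees at most two, and $p$-locally in degrees below $2p$, the ring $H_*(T_K\otimes M)$ is a tensor product of polynomial algebras on the even classes $d_Sx$ and exterior algebras on the odd ones. The elements $d_Sx$ generate $\Omega_K(P)$. Those of degree one square to zero, as do all odd ones at an odd prime. So $\Omega_K(P)\to H_*(T_K\otimes M)$ is bijective in these ranges.

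Since $Y_K\simeq T_\Gamma\times_{hT_K}(T_K\otimes M)$, there is a bar spectral sequence
\[
 E^2_{s,u}=\Tor^{H_*T_K}_s\bigl(H_*T_\Gamma,H_*(T_K\otimes M)\bigr)_u\Longrightarrow H_{s+u}Y_K .
\]
In the ranges above $E^2_{0,u}=Q^u_K(P)$, and the edge map is $\varepsilon_K$. Clearly $E^2_{s,0}=0$ for $s>0$. In internal degree one the normalized bar complex is
\[
 K\otimes P\longrightarrow(\Gamma\otimes P)\oplus(K\otimes\Omega^1_P).
\]
This map is injective, as $P$ is torsion free. So $E^2_{s,1}=0$ for $s>0$, which proves the first claim.

For $u\le q$ the operation $\psi$ acts $p$-locally as $k^u$ on the bar complex in internal degree $u$. The terms $E^2_{s,u}$ of total degree $q$ with $s>0$ have $1\le u<q$, and so do the sources of the differentials into $E_{0,q}$. The second claim follows.
\end{proof}

In degree one the proof gives a natural exact sequence
\begin{equation}\label{eq:one}
 0\to K\otimes\Omega^1_P\to\pi_1Z_{(K)}(P)\to(\Gamma/K)\otimes P\to0 .
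\end{equation}

\begin{lemma}\label{lem:lift}
The map $\pi_tZ_{\le K}(P)\to\pi_tZ_{(K)}(P)$ is onto for $t\le3$, and $p$-locally for $t\le2p-3$. Hence the sequences \eqref{eq:cof} for $P$ are short exact on $\pi_t$ for $t\le2$, and $p$-locally for $t<p$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:split}, the classes coming from $\ess[Y_K]$ in \eqref{eq:lin} lift. The cofibre of $\ess\to\Lambda_{T_K}\Z$ has $p$-locally no homotopy below degree $2p-2$. This proves the $p$-local assertion.

The Hurewicz map $\pi_t\ess[Y_K]\to H_tY_K$ is onto for $t\le3$, since homology classes of these degrees are represented by oriented, hence stably parallelizable, manifolds. It remains to lift the kernel of the second map of \eqref{eq:lin} in degree three. This is generated by images of products $a\zeta$, where $a\in P$ and $\zeta\in\pi_3\Lambda_{T_K}\Z$ comes from one of the circles of a basis of $K$.

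Choose the basis $v_1,\dots,v_n$ so that multiples $m_iv_i$ form a basis of $N$. Suppose $\zeta$ comes from the circle $v_i$, and put $L=N+\Z v_i$. The trace lifts the generator of $\pi_3THH(\Z)$ to $THH(\Z)^{C_{m_i}}$, and the inclusion of the circle in $T_N$ carries this lift to $\pi_3[\Lambda_X\Z]^L$. Apply the norm from $L$ to $K$, which is a pointed map of spaces. By Section \ref{sec:teich} we obtain $\tilde\zeta\in\pi_3[\Lambda_X\Z]^K$ with $R\tilde\zeta=\zeta$. The transfer of $[a]\tilde\zeta$ is the required lift.

Short exactness on $\pi_t$ follows from surjectivity in degrees $t$ and $t+1$. For odd $p$ we have $p\le2p-3$, and for $p=2$ the integral statement suffices.
\end{proof}

\begin{prop}\label{prop:poly}
For a polynomial ring $P$ over $\Z$, the map $\lambda$ is bijective in degrees at most two. If $p$ is odd and $1\le q<p$, then $\pi_qZ(P)_{(p)}$ has weights in $[1,q]$, and $\lambda_{(p)}$ is an isomorphism onto the part of weight $q$.
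\end{prop}
\begin{proof}
By Lemma \ref{lem:lift}, in these degrees $\pi_*Z(P)$ is filtered with quotients $\pi_*Z_{(K_i)}(P)$. By Lemma \ref{lem:graded} the map $\lambda$ preserves the filtrations, and $\varepsilon_{K_i}$ factors as
\[
 Q_{K_i}(P)\twoheadrightarrow J_i/J_{i-1}\xrightarrow{\ \lambda\ }\pi_*Z_{(K_i)}(P).
\]
Now apply Lemma \ref{lem:edge}.
\end{proof}

\subsection{Arbitrary rings}

Let $P_\bullet\to A$ be the standard resolution by polynomial rings over $\Z$, and let $\LL_A=\Omega^1_{P_\bullet}$ be the cotangent complex. Put
\[
 L_\cC=\pi_1Z_\cC(P_\bullet),
\]
and omit $\cC$ when it consists of all subgroups. By Proposition \ref{prop:poly} we have $L=\WO^1_{P_\bullet}$. So the groups $H_s(L)$ are the derived functors of $\WO^1$, and are defined purely algebraically.

\begin{theo}\label{thm:compare}
Let $A$ be a commutative ring and let $N\subseteq\Gamma=\Z^n$ have finite index.
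\begin{enumerate}
\item The map $\lambda\colon\WO^q_A\to\pi_q[\Lambda_{T_N}A]^{\Gamma/N}$ is bijective for $q\le1$.
\item If $p$ is a prime and $2\le q<p$, then $\lambda_{(p)}$ is injective in degree $q$. Its image is the kernel of $\psi-k^q$, and this is a natural direct summand.
\item There is a natural exact sequence
\[
 H_2(L)\to\WO^2_A\xrightarrow{\ \lambda\ }\pi_2[\Lambda_{T_N}A]^{\Gamma/N}\to H_1(L)\to0 .
\]
\end{enumerate}
\end{theo}
\begin{proof}
Reflexive coequalizers of sets commute with finite products. So they preserve the Witt vector functors, and applying $H_0$ to the initial complexes of the $P_s$ gives a Burnside--Witt complex over $A$. It has the universal property of the initial one. Thus $H_0(\WO^q_{P_\bullet})=\WO^q_A$.

Consider the spectral sequence of Lemma \ref{lem:ss} for $P_\bullet$. By Proposition \ref{prop:poly}, $E^2_{0,q}=\WO^q_A$ for $q\le2$, and $E^2_{s,1}=H_s(L)$. As the bottom row vanishes for $s>0$, we get (1) and (3).

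For (2), localize at $p$. The rows $1\le t<q$ have weights in $[1,q-1]$. The group $E^2_{0,q}$ has weights in $[1,q]$, and its part of weight $q$ is $(\WO^q_A)_{(p)}$. No differential hits this part, and it is the whole part of weight $q$ of the abutment. On it $\psi$ acts exactly as $k^q$.
\end{proof}

Lemma \ref{lem:lift} and \eqref{eq:one} give short exact sequences of complexes
\begin{equation}\label{eq:L}
 0\to L_{\cC\setminus\cC'}\to L_\cC\to L_{\cC'}\to0,\qquad
 0\to K\otimes\LL_A\to L_{(K)}\to(\Gamma/K)\otimes P_\bullet\to0 .
\end{equation}
Since $\Tor_2$ vanishes over $\Z$, the second gives an exact sequence
\begin{equation}\label{eq:H1}
 0\to K\otimes H_1(\LL_A)\to H_1(L_{(K)})\to\Tor(\Gamma/K,A).
\end{equation}

\begin{cor}\label{cor:two}
If $H_2(\LL_A)=0$, then $H_2(L_\cC)=0$ for all $\cC$, and $\lambda$ is injective in degree two. If moreover $H_1(\LL_A)=0$ and $A$ has no $|G|$-torsion, then $\lambda$ is bijective in degree two. This applies to all smooth $\Z$-algebras.
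\end{cor}
\begin{proof}
Use \eqref{eq:L}, \eqref{eq:H1} and induction on $\cC$.
\end{proof}

\section{Regular rings of characteristic $p$}

Let $p$ be any prime and $n\ge2$. We now let $N$ vary, and a \emph{lattice} will mean a subgroup of $p$-power index in $\Gamma=\Z^n$. If $\cC$ is a finite convex set of lattices, the geometric diagonal shows that $Z_\cC$ and $L_\cC$ do not depend on the choice of a lattice $N$ contained in its members. If the members of $\cC$ lie in $U$, we write $Z^U_\cC$ and $L^U_\cC$ for the same constructions with $U$ in place of $\Gamma$.

\subsection{Trees of lattices}

For a lattice $K$ write $\Gamma/K\cong\bigoplus_i\Z/p^{e_i}$ with $e_1\ge\dots\ge e_n\ge0$. Put
\[
 c(K)=e_2+\dots+e_n,
\]
and call $K+p^{e_2}\Gamma$ the \emph{root} of $K$. It has the same value of $c$, and its quotient by $K$ is cyclic. Let $\cT_U$ be the set of lattices with root $U$. If $U$ is a root we call $\cT_U$ a \emph{tree}.

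\begin{lemma}\label{lem:tree}
If $K\subseteq K'$, then $c(K')\le c(K)$, and in case of equality the two lattices have the same root. Each tree $\cT_U$ is closed in the set of lattices contained in $U$. The trees can be enumerated so that the union of each initial segment is closed in the set of all lattices.
\end{lemma}
\begin{proof}
The exponents $e_i$ do not increase on passing to a quotient group. If $c(K')=c(K)$, they agree for $i\ge2$. Then $K+p^{e_1(K')}\Gamma$ is contained in $K'$ and has the same index, so it equals $K'$. Hence the roots agree. If $K\in\cT_U$ and $K\subseteq K'\subseteq U$, then $c(K')=c(K)$, so $K'\in\cT_U$. Finally a root has $e_1=e_2\le c$, so there are finitely many roots for each value of $c$. Enumerate them with $c$ nondecreasing.
\end{proof}

A \emph{ray} in $\cT_U$ is a surjection $\chi\colon U\to\Z$ such that $\chi^{-1}(p^l\Z)\in\cT_U$ for all $l\ge0$. We say that it passes through these lattices.

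\begin{lemma}\label{lem:ray}
Let $K\in\cT_U$ have index $p^j$ in $U$. There are rays through $K$, and the maps $K/pK\to p^j\Z/p^{j+1}\Z$ which they induce are jointly injective.
\end{lemma}
\begin{proof}
Choose a basis $b_i$ of $\Gamma$ such that the $p^{e_i}b_i$ form a basis of $K$. Then $u_1=p^{e_2}b_1$ and $u_i=p^{e_i}b_i$, $i\ge2$, form a basis of $U$, and $p^ju_1,u_2,\dots,u_n$ is a basis of $K$. Let $\chi$ be $u_1^*$, or $u_1^*+p^ju_i^*$ for some $i\ge2$. Then $\chi^{-1}(p^j\Z)=K$, and these $n$ maps are jointly injective on $K/pK$.

To see that $\chi$ is a ray, put $K_l=\chi^{-1}(p^l\Z)$. The map $p^{e_2}\chi$ extends to a surjection $\Gamma\to\Z$, which takes $K_l$ into $p^{e_2+l}\Z$. So $e_1(K_l)\ge e_2+l$. As $[\Gamma:K_l]=p^{e_2+c(U)+l}$, we get $c(K_l)\le c(U)$. Lemma \ref{lem:tree} now gives $K_l\in\cT_U$.
\end{proof}

\subsection{Degree two}

Let $A$ be a regular Noetherian $\Fp$-algebra. By Popescu's theorem it is a filtered colimit of smooth $\Fp$-algebras. Hence $H_2(\LL_A)=0$.

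Hesselholt's theorem \cite[Theorem B]{H1}, extended to such colimits, states that
\[
 \pi_*THH(A)^{C_{p^{r-1}}}\cong W_r\Omega^*_A[\sigma_r],\qquad|\sigma_r|=2,
\]
where $W_r\Omega^*_A$ is the classical de Rham--Witt complex and $R\sigma_r$ is a multiple of $p\sigma_{r-1}$. Write $L^{(j)}$ for the complex $L$ belonging to the pair $p^j\Z\subseteq\Z$.

\begin{lemma}\label{lem:rankone}
The system $\{H_1(L^{(j)})\}_j$ is pro-zero. For each $e$, so is the system of $p^e$-torsion subgroups of the rings $W_{j+1}(A)$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:compare}, $H_1(L^{(r-1)})$ is the cokernel of $\lambda$ in degree two. The image of $\lambda$ contains $W_r\Omega^2_A$, which is spanned by products $x\,dy\,dz$ of Witt vectors. So the cokernel is generated by $W_r(A)\sigma_r$. The restriction from length $2r$ to length $r$ kills $\sigma_{2r}$, because $p^r=0$ in $W_r(A)$. The second claim holds because $p=VF$ and $A$ is reduced.
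\end{proof}

Fix a root $U$, and let $\cT_j\subseteq\cT_U$ consist of the lattices of index at most $p^j$ in $U$.

\begin{lemma}\label{lem:atroot}
The system $\{H_1(L^U_{\cT_j})\}_j$ is pro-zero. For each $e$, so is the system of $p^e$-torsion subgroups of the groups $\pi_0Z^U_{\cT_j}(A)$.
\end{lemma}
\begin{proof}
Let $\cC\subseteq\cT_U$ be finite and closed. Let $K\in\cC$ have index $p^l$ in $U$, and let $\chi$ be a ray through $K$. The map $T_K\to\R/p^l\Z$ induced by $\chi$ is equivariant for $U/K\cong\Z/p^l$. So we get a map, natural in the ring and compatible with the filtrations,
\[
 \chi_*\colon Z^U_\cC(A)\to[\Lambda_{T_K}A]^{U/K}\to THH(A)^{C_{p^l}} .
\]
We claim that, as $K$ and $\chi$ vary, these maps are jointly injective on $\pi_0Z^U_\cC(A)$ and on $H_1(L^U_\cC)$.

An element of the first group has the form $\sum_{K'\in\cC}V^U_{K'}[a_{K'}]$. The map $\chi_*$ takes it to the Witt vector whose coordinates are the $a_{K'}$ with $K'\supseteq K$. This proves the claim for $\pi_0$.

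For the second group we use induction on $\cC$. Let $z$ be killed by all the maps, and let $K$ be minimal in $\cC$. By induction $z$ vanishes in $H_1(L^U_{\cC\setminus\{K\}})$, so it comes from some $z'\in H_1(L^U_{(K)})$. Let $\chi$ be a ray through $K$. By Corollary \ref{cor:two} and \eqref{eq:L}, the first homology of the subcomplex of $L^{(l)}$ belonging to the subgroup $p^l\Z$ injects into $H_1(L^{(l)})$. So $\chi_*z'$ vanishes in the homology of this subcomplex.

Now compare the sequences \eqref{eq:H1} for $K\subseteq U$ and for $p^l\Z\subseteq\Z$. Each ray is bijective on the $\Tor$ terms, so $z'\in K\otimes H_1(\LL_A)$. As $H_1(\LL_A)$ is an $\Fp$-vector space, Lemma \ref{lem:ray} gives $z'=0$. This proves the claim.

Given $j$, Lemma \ref{lem:rankone} provides $j'\ge j$ such that $H_1(L^{(j')})\to H_1(L^{(j)})$ is zero. Every ray continues to depth $j'$. So the image of $H_1(L^U_{\cT_{j'}})$ in $H_1(L^U_{\cT_j})$ is killed by all the $\chi_*$, and vanishes by the claim. The same argument applies to the $p^e$-torsion.
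\end{proof}

\begin{prop}\label{prop:two}
For a regular Noetherian $\Fp$-algebra, $\lambda$ is injective in degree two for each $N$, and its cokernels form a pro-zero system.
\end{prop}
\begin{proof}
Injectivity is Corollary \ref{cor:two}. Let $\cF_r$ be the set of lattices containing $p^r\Gamma$. Call a convex set $\cC$ of lattices \emph{good} if $\{H_1(L_{\cC\cap\cF_r})\}_r$ is pro-zero. By Theorem \ref{thm:compare}(3) we must show that the set of all lattices is good.

We first show that each tree $\cT_U$ is good. For large $r$ its intersections with the $\cF_r$ are the sets $\cT_j$. Their members lie in $U$, so the transfer is an equivalence $(Z^U_{\cT_j})_{h\Gamma/U}\simeq Z_{\cT_j}$. The group $\Gamma/U$ acts trivially on homotopy groups. The homotopy orbit spectral sequence gives an exact sequence
\[
 0\to L^U_{\cT_j}\to L_{\cT_j}\to(\Gamma/U)\otimes\pi_0Z^U_{\cT_j}(P_\bullet)\to0 .
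\]
Here the first map is injective because by \eqref{eq:one} it is injective on each filtration quotient. The complex $\pi_0Z^U_{\cT_j}(P_\bullet)$ is an iterated extension of copies of $P_\bullet$, so it is a torsion free resolution of $\pi_0Z^U_{\cT_j}(A)$. Hence
\[
 H_1(L^U_{\cT_j})\to H_1(L_{\cT_j})\to\Tor\bigl(\Gamma/U,\pi_0Z^U_{\cT_j}(A)\bigr)
\]
is exact. Both ends are pro-zero by Lemma \ref{lem:atroot}, and so is the middle.

By \eqref{eq:L}, the union $\cC$ of any initial segment of trees in Lemma \ref{lem:tree} is good. Given $r$, choose such a union containing $\cF_r$. For $r'\ge r$ the restriction $L_{\cF_{r'}}\to L_{\cF_r}$ factors through $L_{\cC\cap\cF_{r'}}\to L_{\cC\cap\cF_r}=L_{\cF_r}$. This is zero on $H_1$ for large $r'$.
\end{proof}

\subsection{A class in degree three}

Let $v_1,v_2$ be the first two standard basis vectors of $\Gamma$, and write $d_i=d_{v_i}$. Fix a lattice $N$, and let $R$ denote restriction from level $N$ to level $\Gamma$. Recall that a vector $w\in\Witt_{\Gamma/N}(\Z)$ with coordinates $w_K$ is determined by its ghost components
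\[
 \phi_U(w)=\sum_{K\supseteq U}[\Gamma:K]\,w_K^{[K:U]},
\]
which are ring homomorphisms \cite{DS}.

\begin{lemma}\label{lem:omega}
There is an element $\omega\in\WO^2_{\Z[t]}$ which is killed by both substitutions $t\mapsto0$ and $t\mapsto p$, and which satisfies
\[
 R\omega=\begin{cases}d_1d_2t&\text{if $p$ is odd},\\ (t-1)d_1d_2t+d_1t\,d_2t&\text{if }p=2.\end{cases}
\]
\end{lemma}
\begin{proof}
Write $V_K=V^\Gamma_K(1)$. By (W2) we have $d_vV_K=0$ for $v\in K$.

Let $p$ be odd. Put $w=p+(p-1)\sum V_K$, summed over the lattices $K\supseteq N$ with $\Gamma/K$ cyclic and nontrivial. For such $K$, the number $(p-1)[\Gamma:K]$ is $p$ times the number of complex characters of $\Gamma$ with kernel $K$. Hence $\phi_U(w)=p[\Gamma:U]$, that is,
\[
 w_U=p-\sum_{K\supsetneq U}\frac{w_K^{[K:U]}}{[K:U]} .
\]
So $w_\Gamma=p$, and by induction every $w_U$ is divisible by $p$. If $b$ generates $\Gamma/K$, then $d_1d_2V_K$ is a multiple of $d_bd_bV_K=\eta d_bV_K$. This is killed by $2$ and by $[\Gamma:K]$, so it vanishes. Thus $d_1d_2w=0$. Let $f\in\Witt_{\Gamma/N}(\Z[t])$ have coordinates $(w_K/p)t$, and take $\omega=d_1d_2f$.

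Let $p=2$. Take $\omega=d_1\bigl([1-t]\,d_2[1-t]\bigr)$. It has the stated restriction and vanishes at $t=0$. For $K\supseteq N$ of index two put $u_K=1-V_K$. Ghost components show that $u_K^2=1$ and $[-1]=-\prod_Ku_K$, because a proper lattice lies in an odd number of subgroups of index two. So the value of $\omega$ at $t=2$ is $\sum_Kd_1(u_Kd_2u_K)$.

If $v_2\in K$, the term belonging to $K$ is zero. Otherwise (W3) gives $V_K\cdot d_2V_K=V^\Gamma_K(\eta)=\eta V_K$, and so
\[
 u_Kd_2u_K=-d_2V_K+\eta V_K .
\]
This element is killed by $d_v$ for $v\in K$, and by $d_2$ because of (W1) and $2\eta=0$. As $K$ and $v_2$ generate $\Gamma$, it is killed by $d_1$.
\end{proof}

\begin{lemma}\label{lem:kappa}
For every lattice $N$ the map $R\colon\pi_3[\Lambda_{T_N}\Fp]^{\Gamma/N}\to\pi_3\Lambda_{T_\Gamma}\Fp$ is nonzero.
\end{lemma}
\begin{proof}
The two substitutions $\Z[t]\to\Z$ agree after reduction modulo $p$, and the resulting square exhibits $\Fp$ as their homotopy pushout in simplicial commutative rings. By Lemma \ref{lem:omega}, $\lambda\omega$ is the Mayer--Vietoris boundary of a class in $\pi_3$ of the homotopy pushout of spectra
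\[
 Z(\Z)\leftarrow Z(\Z[t])\to Z(\Z).
\]
Let $\kappa\in\pi_3Z(\Fp)$ be the image of such a class.

For a polynomial ring $P$, write the simplicial ring $P^{\otimes S^2}$ as $P\oplus I$, with $I$ the augmentation ideal. Then $I/I^2\simeq\Sigma^2\Omega^1_P$. Resolving, we obtain a natural map $\Lambda_{S^2}A\to\Sigma^2\LL_A$ for all rings $A$. Project $T_\Gamma$ to its first two circles and collapse to the top cell. This gives a natural transformation
\[
 Z(A)\xrightarrow{R}\Lambda_{T_\Gamma}A\to\Lambda_{S^2}A\to\Sigma^2\LL_A .
\]
For $A=\Z[t]$ the last two maps are $A$-linear, take $d_1d_2t$ to $\pm dt$, and kill $d_1t\,d_2t$. So $\lambda\omega$ goes to $g(t)\,dt$ with $g(0)=\pm1$.

Since $\LL_\Z=0$, the corresponding pushout for the functor $\Sigma^2\LL$ is $\Sigma^3\Omega^1_{\Z[t]}$. By base change for the cotangent complex, its map to $\Sigma^2\LL_{\Fp}$ is, on $\pi_3$, reduction modulo $(p,t)$. So $\kappa$ maps to a generator of $H_1(\LL_{\Fp})=\Fp$, and $R\kappa\ne0$.
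\end{proof}

\begin{theo}\label{thm:regular}
Let $p$ be a prime and $n\ge2$, and let $N$ run through the subgroups of $p$-power index in $\Gamma=\Z^n$. If $q\le2$, then
\[
 \lambda\colon\bigl\{\WO^q_A\bigr\}_N\longrightarrow\bigl\{\pi_q[\Lambda_{T_N}A]^{\Gamma/N}\bigr\}_N
\]
is an isomorphism of pro-abelian groups for every regular Noetherian $\Fp$-algebra $A$. If $q\ge3$, it is not an epimorphism for $A=\Fp[t_1,\dots,t_{q-3}]$.
\end{theo}
\begin{proof}
The first assertion is Theorem \ref{thm:compare}(1) together with Proposition \ref{prop:two}.

For the second, let $M$ be the free commutative monoid on the $t_i$. Then
\[
 \pi_*\Lambda_{T_\Gamma}A\cong\pi_*\Lambda_{T_\Gamma}\Fp\otimes_{\Fp}H_*(T_\Gamma\otimes M;\Fp).
\]
At level $\Gamma$ the image of $\lambda$ is generated by the $t_i$ and their iterated derivatives. These come from $\ess[T_\Gamma\otimes M]$, so the image lies in $1\otimes H_*(T_\Gamma\otimes M;\Fp)$.

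Given $N$, take $\kappa$ as in Lemma \ref{lem:kappa}. The class $\kappa\cdot d_1[t_1]\cdots d_1[t_{q-3}]$ has degree $q$ and restricts to $R\kappa\otimes d_1t_1\cdots d_1t_{q-3}$. Both factors are nonzero and the first has degree three, so this class is not in the image of $\lambda$. Hence the cokernel of $\lambda$ at level $N$ maps nontrivially to the cokernel at level $\Gamma$, for every $N$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHM} M.~B\"okstedt, W.~C. Hsiang and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993).
\bibitem{BCD} M.~Brun, G.~Carlsson and B.~I. Dundas, \emph{Covering homology}, Adv. Math. 225 (2010). Section numbers refer to the arXiv version of June 2007.
\bibitem{BDS} M.~Brun, B.~I. Dundas and M.~Stolz, \emph{Equivariant structure on smash powers}, arXiv:1604.05939.
\bibitem{CDD} G.~Carlsson, C.~L. Douglas and B.~I. Dundas, \emph{Higher topological cyclic homology and the Segal conjecture for tori}, Adv. Math. 226 (2011); arXiv:0803.2745.
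\bibitem{CHLL} B.~Cnossen, R.~Haugseng, T.~Lenz and S.~Linskens, \emph{Normed equivariant ring spectra and higher Tambara functors}, arXiv:2407.08399.
\bibitem{Cos} V.~Costeanu, \emph{On the 2-typical de Rham--Witt complex}, Doc. Math. 13 (2008).
\bibitem{DS} A.~Dress and C.~Siebeneicher, \emph{The Burnside ring of profinite groups and the Witt vector construction}, Adv. Math. 70 (1988).
\bibitem{H1} L.~Hesselholt, \emph{On the $p$-typical curves in Quillen's $K$-theory}, Acta Math. 177 (1996).
\bibitem{H2} L.~Hesselholt, \emph{Topological Hochschild homology and the de Rham--Witt complex for $\Z_{(p)}$-algebras}, Contemp. Math. 346 (2004).
\bibitem{H3} L.~Hesselholt, \emph{The big de Rham--Witt complex}, Acta Math. 214 (2015).
\bibitem{HM1} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).
\bibitem{HM2} L.~Hesselholt and I.~Madsen, \emph{On the de Rham--Witt complex in mixed characteristic}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).
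\bibitem{LLP} T.~Lenz, S.~Linskens and P.~P\"utzst\"uck, \emph{Norms in equivariant homotopy theory}, arXiv:2503.02839.
\bibitem{Loday} J.-L. Loday, \emph{Op\'erations sur l'homologie cyclique des alg\`ebres commutatives}, Invent. Math. 96 (1989).
\bibitem{Read} T.~Read, \emph{$G$-typical Witt vectors with coefficients and the norm}, arXiv:2305.20064.
\bibitem{Rognes} J.~Rognes, \emph{Trace maps from algebraic $K$-theory to the integers (after Marcel B\"okstedt)}, J. Pure Appl. Algebra 125 (1998).
\bibitem{Veen} T.~Veen, \emph{Detecting periodic elements in higher topological Hochschild homology}, Geom. Topol. 22 (2018); arXiv:1312.5699.
\bibitem{Zha1} J.~Zha, \emph{Iterated topological Hochschild homology of $\Fp$ at odd primes}, arXiv:2610.05137.
\bibitem{Zha2} J.~Zha, \emph{Chromatic heights of homotopy fixed points of iterated topological Hochschild homology of connective spectra}, arXiv:2611.23819.
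\end{thebibliography}

\end{document}
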